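\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\e{\mathrm{e}}
\renewcommand\d{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\sL{\mathscr L}
\newcommand\sB{\mathscr B}
\newcommand\sW{\mathscr W}

\begin{document}

\title[A Short Proof of the Gradient-Entropy Inequality]{A Short Proof of the
Gradient-Entropy Inequality on Non-Compact Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gradient-entropy inequality of Arnaudon, Thalmaier and Wang, valid on every
complete Riemannian manifold, is derived in a sharper form from Bochner's formula
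and one application of the maximum principle. Their Harnack inequality with power
and their heat kernel bound are recovered as consequences.
\end{abstract}

\maketitle

\section{The main result}
\label{sec:1}

Let $M$ be a complete connected Riemannian manifold with distance $\rho$, let
$V\in C^2(M)$, and write $L=\Delta+\nabla V$ and $\mu(\d x)=\e^{V(x)}\d x$. We
consider the Dirichlet (that is, minimal) semigroup $P_t$ of $L$, which need not
be conservative. For $f$ in the set $\sB_b^+$ of bounded non-negative measurable
functions, the problem is to bound $|\nabla P_tf|$ by the entropy
$$H_tf:=P_t(f\log f)-P_tf\,\log P_tf.$$
Under the condition $\Ric-\Hess_V\ge-k$, with $k\ge0$ constant, this is done by the
reverse logarithmic Sobolev inequality
\begin{equation}\label{1.1}
|\nabla P_tf|^2\le\Big(\frac1t+2k\Big)\,P_tf\;H_tf;
\end{equation}
see \cite{H,BL} and \cite[Section 3]{AT} for estimates of this kind.

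Arnaudon, Thalmaier and Wang \cite[Theorem 1.1]{ATW09} found a substitute for
\eqref{1.1} that requires no curvature condition: for some continuous positive
function $F$ on ${]0,1]}\times M$,
\begin{align}\label{1.2}
|\nabla P_tf(x)|\le\delta H_tf(x)
+\left(F(\delta\wedge1,x)\Big(\frac1{\delta(t\wedge1)}+1\Big)
+\frac{2\delta}{\e}\right)P_tf(x)&,\\
\delta>0,\ t>0,\ x\in M,\ f\in\sB_b^+&.\notag
\end{align}
Their proof, the only one known to us, splits $P_t$ at the exit time from a large
domain. One part is treated by coupling and Girsanov's theorem. The other needs a
gradient bound for the logarithm of the Dirichlet heat kernel, which rests on the
Souplet-Zhang estimate \cite{SZ}, interior and boundary parabolic Harnack
inequalities, a heat kernel lower bound and intrinsic ultracontractivity.

Some related local estimates are easier to obtain. Those of \cite{SZ} and
\cite[Section~6]{AT} bound $|\nabla\log u|$, for a positive solution $u$ of the heat
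equation, by a multiple of $1+\log(\sup u/u)$. They involve a supremum instead of
the entropy, and the multiple blows up as $t\to0$. In \cite{ATW14} the gradient is
bounded by the variance of $f$. None of these statements contains \eqref{1.2}. We
show that the classical proof of \eqref{1.1} can itself be localized, with the
following result.

\begin{thm}\label{T1.1}
There is a continuous positive function $\Lambda$ on ${]0,\infty[}\times M$ such that
\begin{align}\label{1.3}
|\nabla P_tf(x)|\le\eps H_tf(x)
+\sqrt{\Big(\frac1t+\Lambda(\eps,x)\Big)P_tf(x)\,H_tf(x)}&,\\
\eps>0,\ t>0,\ x\in M,\ f\in\sB_b^+&.\notag
\end{align}
Consequently, with $F(\delta,x):=\frac12\big(1+\Lambda(\delta/2,x)\big)$,
\begin{equation}\label{1.4}
|\nabla P_tf(x)|\le\delta H_tf(x)
+\frac{F(\delta\wedge1,x)}{\delta(t\wedge1)}\,P_tf(x),\quad\delta>0,
\end{equation}
and in particular \eqref{1.2} holds.
\end{thm}

The next statement contains \cite[Theorem 1.2]{ATW09}, already for $\theta=2$.

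\begin{thm}\label{T1.2}
For each $\theta>1$ there is a continuous positive function $C_\theta$ on
${]1,\infty[}\times M^2$ such that
\begin{align}\label{1.5}
(P_tf(x))^\alpha\le P_tf^\alpha(y)\,
\exp\left\{\frac{\theta\alpha\rho(x,y)^2}{4(\alpha-1)}
\Big(\frac1t+C_\theta(\alpha,x,y)\Big)\right\}&,\\
\alpha>1,\ t>0,\ x,y\in M,\ f\in\sB_b^+&.\notag
\end{align}
For each $\delta>2$, the density $p_t$ of $P_t$ with respect to $\mu$ obeys
\begin{equation}\label{1.6}
p_t(x,y)\le\frac{\exp\{-\rho(x,y)^2/(2\delta t)+c_\delta(x)+c_\delta(y)\}}
{\sqrt{\mu(B(x,\sqrt{2t}))\,\mu(B(y,\sqrt{2t}))}},\quad x,y\in M,\ t\in{]0,1]},
\end{equation}
with a continuous positive function $c_\delta$ on $M$.
\end{thm}

\begin{rem}
The term $1/t$ in \eqref{1.3} cannot be replaced by $c/t$ with $c<1$. On $\R$ with
$V=0$, the function $f(x)=\e^x$, a limit of its truncations, gives
$|\nabla P_tf|=P_tf$ and $H_tf=tP_tf$; now let $t\to0$.
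\end{rem}

Section~\ref{sec:2} contains three standard lemmas. The key step is
Proposition~\ref{P3.1}, where the maximum principle is applied to the difference of
a gradient term and an entropy term. This scheme is Hamilton's \cite{H}, and cut-off
functions are used in the tradition of \cite{LY,SZ,AT}. The new point is that the
square of the gradient is replaced by a particular convex function of linear growth.
Both theorems are deduced in Section~\ref{sec:4}. The passage from
Theorem~\ref{T1.1} to Theorem~\ref{T1.2} is not new: it follows \cite{ATW09}, which
draws on \cite{W97,ATW06,G}. The Appendix records two routine facts, namely the
regularity of solutions when $V$ is only $C^2$, and an integral estimate needed only
for \eqref{1.6}.

\section{Some Preparations}
\label{sec:2}

Recall that $P_t1\le1$, that $p_t$ is symmetric and strictly positive, and that for
bounded measurable $f$ the function $(x,s)\mapsto P_sf(x)$ is a classical solution of
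\begin{equation}\label{2.1}
\partial_su=Lu
\end{equation}
on $M\times{]0,\infty[}$. For $f\in\sB_b^+$ and $c>0$ we have
$f\log f\ge f\log c+f-c$. Applying $P_t$ and letting $c\to P_tf(x)$ gives
\begin{equation}\label{2.2}
H_tf(x)\ge0.
\end{equation}

Fix a continuous function $K$ on $M$ with $\Ric-\Hess_V\ge-K$. By a solution on
$M\times[0,t]$ we mean a classical solution of \eqref{2.1} on a neighborhood of this
set. If $V$ is smooth, so are the solutions. For $V\in C^2$ we work in the class
$\sW$ of continuous functions having two space derivatives and one time derivative in
$L^p_{\rm loc}$ for all $p<\infty$. A solution and its first space derivatives belong
to $\sW$ (Lemma~\ref{LA1}). So does a smooth function of finitely many elements of
$\sW$, and the chain rule holds. Differential relations are understood almost
everywhere.

\begin{lemma}\label{L2.1}
Let $u>0$ and $v$ be solutions, and put
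$$q=|\nabla\log u|,\qquad h=\frac vu-\log u,\qquad
\sL=L+2\langle\nabla\log u,\nabla\,\cdot\,\rangle-\partial_s.$$
Then $\sL h=-q^2$, and $\sL q\ge-Kq$ on $\{q>0\}$.
\end{lemma}

\begin{proof}
By the product rule, $\sL\psi=u^{-1}(L-\partial_s)(u\psi)$. The first claim follows
from $uh=v-u\log u$ and $(L-\partial_s)(u\log u)=|\nabla u|^2/u$. Where
$\nabla u\ne0$, Bochner's formula gives
\begin{align*}
|\nabla u|\,(L-\partial_s)|\nabla u|+\big|\nabla|\nabla u|\big|^2
&=\tfrac12(L-\partial_s)|\nabla u|^2\\
&=|\Hess_u|^2+(\Ric-\Hess_V)(\nabla u,\nabla u).
\end{align*}
Since $\big|\nabla|\nabla u|\big|\le|\Hess_u|$, we get
$(L-\partial_s)|\nabla u|\ge-K|\nabla u|$. This is the second claim, because
$uq=|\nabla u|$.
\end{proof}

Next comes the weak maximum principle, in a form suited to the class $\sW$.

\begin{lemma}\label{L2.2}
Let $u>0$ be a solution on $M\times[0,t]$ and let $S\subset M$ be compact. Let $G$ be
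continuous on $M\times[0,t]$, with $G\le0$ at time $0$ and outside $S\times[0,t]$. If
$G\in\sW$ and $\sL G\ge0$ on $U:=\{G>0,\ 0<s<t\}$, then $G\le0$ on $M\times[0,t]$.
\end{lemma}

\begin{proof}
For $\eta>0$ let $g=(G-\eta)^+$ and $m(s)=\int_Mg(\cdot,s)^2\,\d\mu$. Up to any time
$t'<t$, the support of $g$ is a compact subset of $U$. Hence $m$ is absolutely
continuous on $[0,t']$, and integration by parts gives
$$m'=2\int_M g\,\partial_sG\,\d\mu
\le2\int_M\big(-|\nabla g|^2+2qg|\nabla g|\big)\,\d\mu
\le2\Big(\sup_{S\times[0,t]}q^2\Big)\,m.$$
As $m(0)=0$, we get $m=0$. Let $t'\to t$ and $\eta\to0$.
\end{proof}

Completeness enters the proof of Theorem~\ref{T1.1} only through the usual cut-off
functions. Fix a point $o\in M$.

\begin{lemma}\label{L2.3}
For each $n\ge1$ there is a smooth $\chi_n\colon M\to[0,1]$ of compact support such
that $|\nabla\chi_n|\le1/n$, and $\chi_n(x)=1$ whenever $\rho(o,x)\le n$.
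\end{lemma}

\begin{proof}
Smoothing the $1$-Lipschitz function $\rho(o,\cdot)$ gives $r\in C^\infty(M)$ with
$|r-\rho(o,\cdot)|\le1$ and $|\nabla r|\le2$; see \cite{GW}. Take
$\chi_n=\zeta(r/n)$, where $\zeta\colon\R\to[0,1]$ is smooth, equals $1$ on
${]{-\infty},2]}$, vanishes on ${[5,\infty[}$, and $|\zeta'|\le1/2$. The support of
$\chi_n$ is bounded, hence compact.
\end{proof}

\section{Local gradient estimate using the maximum principle}
\label{sec:3}

\begin{prop}\label{P3.1}
Let $u>0$ and $v$ be solutions on $M\times[0,t]$ such that $h:=v/u-\log u\ge0$. Let
$\chi\colon M\to[0,1]$ be smooth with compact support, and let $a>0$, $B\ge0$ be
constants with
$$|\nabla\chi|\le a,\qquad K\chi^2-\chi L\chi\le B.$$
Then, at time $t$,
\begin{equation}\label{3.1}
\chi\,|\nabla\log u|\le6ah+\sqrt{\Big(\frac1t+2B+6a^2\Big)h}.
\end{equation}
\end{prop}

\begin{proof}
With $q$ and $\sL$ as in Lemma~\ref{L2.1}, put
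$$\varphi(x,s)=\chi(x)\sqrt{s/t},\qquad w=\varphi q,\qquad A=\frac1{2t}+B+2a^2.$$

(a) On $\{w>0\}$ we have
$\sL w=\varphi\sL q+q\sL\varphi+2\langle\nabla\varphi,\nabla q\rangle$. Multiply by
$w$, and use $\sL q\ge-Kq$ and $\varphi\nabla q=\nabla w-q\nabla\varphi$:
\begin{align*}
w\,\sL w\ge{}&-\big(K\varphi^2-\varphi L\varphi+\varphi\,\partial_s\varphi
+2|\nabla\varphi|^2\big)q^2\\
&+2wq\langle\nabla\log u,\nabla\varphi\rangle+2q\langle\nabla\varphi,\nabla w\rangle.
\end{align*}
Since $\varphi\,\partial_s\varphi=\chi^2/(2t)$ and $|\nabla\varphi|\le a$, the bracket
is at most $A$, and
\begin{equation}\label{3.2}
w\,\sL w\ge-(A+2aw)\,q^2-2aq\,|\nabla w|.
\end{equation}

(b) To compare with $\sL h=-q^2$, we want to divide \eqref{3.2} by $A+2aw$. This
leads to the function
$$\Phi(w)=\int_0^w\frac{r\,\d r}{A+2ar},\qquad\text{for which}\quad
\Phi''(w)=\frac A{(A+2aw)^2}.$$
Writing $z=|\nabla w|/(A+2aw)$, we obtain on $\{w>0\}$
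\begin{equation}\label{3.3}
\sL\Phi(w)=\frac{w\,\sL w}{A+2aw}+Az^2\ge-q^2-2aqz+Az^2\ge-\lambda q^2,
\end{equation}
where $\lambda:=1+a^2/A\le3/2$.

(c) Let $G=\Phi(w)-\lambda h$. By \eqref{3.3} and Lemma~\ref{L2.1}, $\sL G\ge0$ where
$w>0$. Where $w=0$, in particular at time $0$ and off the support of $\chi$, we have
$G=-\lambda h\le0$. So $G\le0$ everywhere by Lemma~\ref{L2.2}, and therefore
$$\frac{w^2}{2(A+2aw)}\le\Phi(w)\le\lambda h.$$
Thus $w^2\le6ah\,w+2(A+a^2)h$, which implies $w\le6ah+\sqrt{2(A+a^2)h}$. At time $t$
this is \eqref{3.1}.
\end{proof}

\begin{rem}
With the classical choice $w^2$ in place of $\Phi(w)$, inequality \eqref{3.2} leaves
the cubic term $awq^2$, which $\sL h=-q^2$ cannot absorb. The boundedness of $\Phi'$
makes this term quadratic, and $\Phi$ is still convex enough to absorb the term in
$|\nabla w|$. The resulting coefficient $6a$ of $h$ in \eqref{3.1} depends neither on
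the curvature nor on $t$, and so can be made arbitrarily small on any complete
manifold.
\end{rem}

\section{Proof of Theorems \ref{T1.1} and \ref{T1.2}}
\label{sec:4}

If $f=0$ almost everywhere, then \eqref{1.3}--\eqref{1.5} are trivial. We exclude
this case, so that $P_sf>0$ for all $s>0$.

\begin{proof}[Proof of Theorem \ref{T1.1}]
Let $B_n=\sup_M(K\chi_n^2-\chi_nL\chi_n)^+<\infty$, with $\chi_n$ from
Lemma~\ref{L2.3}. Choose a continuous non-decreasing function $\Gamma$ on
${[0,\infty[}$ such that $\Gamma(n-1)\ge2B_n+6$ for all $n\ge1$, and set
\begin{equation}\label{4.1}
\Lambda(\eps,x)=\Gamma\big(\rho(o,x)+6/\eps\big).
\end{equation}
Given $\eps$ and $x$, let $n=\lceil\rho(o,x)+6/\eps\rceil$. Then
$$\chi_n(x)=1,\qquad 6/n\le\eps,\qquad 2B_n+6/n^2\le\Lambda(\eps,x).$$
For $0<\sigma<t$, apply Proposition~\ref{P3.1} on $M\times[0,t-\sigma]$ with
$$u(\cdot,s)=P_{\sigma+s}f,\quad v(\cdot,s)=P_{\sigma+s}(f\log f),\quad
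\chi=\chi_n,\quad a=1/n,\quad B=B_n.$$
Here $h=H_{\sigma+s}f/P_{\sigma+s}f$ is non-negative by \eqref{2.2}. Multiplying
\eqref{3.1} by $P_tf(x)$ and letting $\sigma\to0$, we get \eqref{1.3}.

Now take $\eps=(\delta\wedge1)/2$ in \eqref{1.3}. Since
$\sqrt{XY}\le\frac\delta2X+\frac1{2\delta}Y$ for $X,Y\ge0$,
$$|\nabla P_tf(x)|\le\delta H_tf(x)
+\frac1{2\delta}\Big(\frac1t+\Lambda(\eps,x)\Big)P_tf(x).$$
This gives \eqref{1.4}, as $1/t+\Lambda\le(1+\Lambda)/(t\wedge1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
(a) Write $\rho=\rho(x,y)$ and define
$$\eps=\Big(1-\frac1\theta\Big)\frac{\alpha-1}{\alpha(1+\rho)},\qquad
C_\theta(\alpha,x,y)=\Gamma\big(\rho(o,x)+\rho+6/\eps\big).$$
For $x=y$, \eqref{1.5} follows from H\"older's inequality. Otherwise let
$\gamma\colon[0,1]\to M$ be a minimal geodesic from $x$ to $y$, and put
$$\beta=1+s(\alpha-1),\qquad\psi(s)=\frac\alpha\beta\log P_tf^\beta(\gamma_s),\qquad
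\delta_s=\frac{\alpha-1}{\beta\rho}.$$
The function $\psi$ is $C^1$, because $\beta\mapsto f^\beta$ is $C^1$ in the supremum
norm and $P_t$ maps bounded functions continuously into $C^1(M)$. Let $q$ and $h$ be
the values of $|\nabla\log P_tf^\beta|$ and $H_t(f^\beta)/P_tf^\beta$ at $\gamma_s$,
and let $N=1/t+C_\theta(\alpha,x,y)$. Since $\eps\le(1-1/\theta)\delta_s$, we get from
\eqref{1.3} and \eqref{4.1} that
$$q\le\eps h+\sqrt{Nh}\le\delta_sh+\frac{\theta N}{4\delta_s}.$$
Hence
$$\psi'(s)\ge\frac{\alpha(\alpha-1)}{\beta^2}\,h-\frac{\alpha\rho}\beta\,q
=\frac{\alpha\rho}\beta(\delta_sh-q)\ge-\frac{\theta\alpha\rho^2N}{4(\alpha-1)}.$$
Integration over $[0,1]$ yields \eqref{1.5}.

\smallskip
(b) Given $\delta>2$, choose $p\in{]1,2[}$ with $p':=p/(p-1)<\delta$, and let
$\alpha=2/p$ and $s=t/2$. For $y\in B(x,2\sqrt s)$ we have $\rho(x,y)\le2$, so that
$$C_2(\alpha,x,y)\le\kappa(x):=
\Gamma\Big(\rho(o,x)+2+\frac{36\alpha}{\alpha-1}\Big).$$
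Put $c_\delta(x)=\frac{2(1+\kappa(x))}{\alpha-1}+\frac2{\delta-p'}$. For such $y$ and
$0\le f\in C_c(M)$, the $p$-th power of \eqref{1.5} with $\theta=2$ gives
$$(P_sf(x))^2\le\e^{2c_\delta(x)}\,(P_sf^\alpha(y))^p\,
\exp\Big\{-\frac{\rho(x,y)^2}{(\delta-p')s}\Big\}.$$
Integrate over $y\in B(x,2\sqrt s)$ and apply Lemma~\ref{LA2} with $g=f^\alpha$ and
$T=\delta s$:
$$\mu(B(x,2\sqrt s))\,(P_sf(x))^2\le\e^{2c_\delta(x)}
\int_Mf^2\,\e^{-\rho(x,\cdot)^2/(\delta s)}\,\d\mu.$$
By duality,
$$E(x):=\int_Mp_s(x,z)^2\,\e^{\rho(x,z)^2/(\delta s)}\,\mu(\d z)
\le\frac{\e^{2c_\delta(x)}}{\mu(B(x,\sqrt{2t}))}.$$
Finally, $\rho(x,y)^2\le2\rho(x,z)^2+2\rho(y,z)^2$ and the Cauchy-Schwarz inequality
give
$$p_t(x,y)=\int_Mp_s(x,z)p_s(y,z)\,\mu(\d z)
\le\e^{-\rho(x,y)^2/(4\delta s)}\sqrt{E(x)E(y)},$$
and \eqref{1.6} follows.
\end{proof}

\section{Appendix}
\label{sec:5}

Both lemmas below are standard. The first is needed only when $V$ is not smooth.

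\begin{lemma}\label{LA1}
A classical solution $u$ of \eqref{2.1} belongs to $\sW$, and so do its first space
derivatives in any chart.
\end{lemma}

\begin{proof}
The claim for $u$ is clear. In a chart, $L=g^{ij}\partial_i\partial_j+b^i\partial_i$
with $C^1$ coefficients. If $\psi$ is a spatial difference quotient of $u$, then
$\psi$ and $(\partial_s-L)\psi$ are therefore locally bounded, uniformly in the step.
For cylinders $Q'\Subset Q$ and $1<p<\infty$ one has the interior estimate
\cite[Chapter VII]{Lb}
$$\|\psi\|_{W^{2,1}_p(Q')}\le c\,\big(\|(\partial_s-L)\psi\|_{L^p(Q)}
+\|\psi\|_{L^p(Q)}\big),$$
with $c$ independent of $\psi$. Let the step tend to $0$.
\end{proof}

The second is the $L^p$ form of the integrated maximum principle; compare
\cite{G,ATW06}.

\begin{lemma}\label{LA2}
Let $p>1$, $p'=p/(p-1)$, $T>p's>0$ and $x\in M$. For $0\le g\in C_c(M)$,
$$\int_M(P_sg)^p\,\e^{-\rho(x,\cdot)^2/(T-p's)}\,\d\mu
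\le\int_Mg^p\,\e^{-\rho(x,\cdot)^2/T}\,\d\mu.$$
\end{lemma}

\begin{proof}
The locally Lipschitz function $\xi_r=-\rho(x,\cdot)^2/(T-p'r)$, $r\in[0,s]$,
satisfies $\partial_r\xi_r+\frac{p'}4|\nabla\xi_r|^2\le0$. Let $D$ be a smooth
relatively compact domain containing the support of $g$, with Dirichlet semigroup
$P^D_r$, and let $g_r=\eta+P_r^Dg$ with $\eta>0$. The outward normal derivative of
$g_r$ on $\partial D$ is non-positive, so integration by parts gives
\begin{align*}
\frac{\d}{\d r}\int_Dg_r^p\,\e^{\xi_r}\d\mu
&\le\int_D\Big(\partial_r\xi_r+p|\nabla\log g_r|\,|\nabla\xi_r|
-p(p-1)|\nabla\log g_r|^2\Big)g_r^p\,\e^{\xi_r}\d\mu\\
&\le\int_D\Big(\partial_r\xi_r+\frac{p'}4|\nabla\xi_r|^2\Big)g_r^p\,\e^{\xi_r}\d\mu
\le0.
\end{align*}
Integrate over $[0,s]$, then let $\eta\to0$ and $D\uparrow M$.
\end{proof}

\end{document}
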